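\documentclass[10pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Complete Integrability of Natural Mechanical Systems\\
on Stiefel and Grassmann Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fedorov and Jovanovi\'c found Lax representations for the pendulum on the
Stiefel variety $V(n,r)$ in two cases and left its complete integrability
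open. We prove it in both cases, for all $r<n$ and with no genericity
assumption on the potential. More generally, we show that for a compact
symmetric pair the Reyman--Bolsinov integrals are complete on every coadjoint
orbit of the associated semi-direct product, for every value of the shift.

The same method extends the alternative pendulum on $V(n,2)$ to all $r$, and
proves integrability on the oriented Grassmannian for the sum of the fourth
degree potential and the Neumann potential.
\end{abstract}

\section{Introduction}

For $1\le r<n$, the {\it Stiefel variety} $V(n,r)=SO(n)/SO(n-r)$ consists of
the real $n\times r$ matrices $X=(e_1\cdots e_r)$ with orthonormal columns.
It carries a family of $SO(n)\times SO(r)$-invariant metrics $ds^2_\kappa$,
$\kappa>-1$, in which $ds_0^2$ is the normal metric (Section 2).

Fedorov and Jovanovi\'c \cite{FJ} studied the {\it $V(n,r)$-pendulum}, the
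motion in one of these metrics under the potential
\begin{equation}\label{pend}
U(X)=\tr(X^T\Gamma),\qquad \Gamma\in M_{n,r}(\R).
\end{equation}
They obtained Lax representations for $\kappa=1$ with any $\Gamma$, and for
$\kappa=0$ with $\Gamma$ of rank one. Whether there are enough independent
integrals was left open \cite[Section 3.4]{FJ}, with a positive answer
announced for $r=2$. The integrability of the pendulum on $V(n,2)$ for a
special metric, also in a magnetic field, was later proved by Jovanovi\'c
\cite{Jo}. We know of no result for general $r$.

The obstacle is the following. To a symmetric pair $\g=\kk\oplus\pp$ and an
element $b\in\pp$, Reyman \cite{R} and Bolsinov \cite{Bo} associate a set of
integrals on the dual of the semi-direct product $\kk\ltimes\pp$. Bolsinov's
completeness theorem concerns generic coadjoint orbits (see also \cite{JSV}),
whereas $T^*V(n,r)$ is a singular one. Singular orbits have been treated for
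particular pairs: cotangent bundles of adjoint orbits with a generic $b$ in
\cite{BJ}, and the Manakov integrals on homogeneous spaces of $SO(n)$ in
\cite{DGJ,My}. Related results for reductive algebras are given in \cite{PY}.

Our main result is that, for compact symmetric pairs, completeness holds
{\it on every orbit and for every $b$}, with an explicit complete commutative
set of polynomials (Theorem \ref{main}, Section 4). This theorem, and the
identity on which it rests, strengthen the results of \cite{FJ} for each of
the three systems considered there.

For $\kappa=1$ the $V(n,r)$-pendulum is completely integrable for all $n$,
$r$ and $\Gamma$, and we compute the dimension of its invariant tori
(Section 5). For $\kappa=0$ it is completely integrable whenever $\Gamma$ has
rank one. The potential $-\langle e_1\wedge e_2,\Xi\rangle$ on $V(n,2)$,
handled in \cite{FJ} for a generic $\Xi\in so(n)$, is integrable for every
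$\Xi$ and has an integrable analog for every $r$ (Section 6). Finally, the
fourth degree potential on the oriented Grassmannian remains integrable when
the Neumann potential is added (Section 7). This extension was set aside in
\cite[footnote 1]{FJ}.

We do not count independent integrals. Instead we show directly that their
level sets are isotropic. On such a set, the Kirillov--Kostant form of the Lax
matrix $L(\lambda)$ is a function of $\lambda$ that has no poles at the points
where eigenvalues collide. Liouville's theorem then relates its behavior at
$\lambda=0$, which gives the symplectic form, to its value at
$\lambda=\infty$, which vanishes (Section 3). No information on the
singularities of the spectral curve is needed.

Both ingredients have precedents. Residue calculations of symplectic forms on
spaces of Lax matrices, for sufficiently generic spectral curves, are found in
\cite{AHH,KP,BT}. Passing to a triangular form to prove isotropy is the idea
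of the Grothendieck--Springer resolution, and was used by Ginzburg for the
global nilpotent cone \cite{Gi}. For recent work on symplectic leaves of
meromorphic Hitchin systems, see \cite{LL}.

\section{Hamiltonian flows and complete sets of integrals}

We keep the notation of \cite{FJ}. The phase space $T^*V(n,r)$ is the set of
pairs of $n\times r$ matrices with
\begin{equation}\label{constr}
X^TX=\mathbf I_r,\qquad X^TP+P^TX=0,
\end{equation}
and $\omega=d\tr(P^TdX)$. The left $SO(n)$-action and the right
$SO(r)$-action have the momentum mappings
$$
\Phi=PX^T-XP^T,\qquad \Psi=X^TP-P^TX=X^T\Phi X .
$$
On skew-Hermitian matrices of any size we use the scalar product
$\langle y,z\rangle=-\frac12\tr(yz)$. The kinetic energy of $ds^2_\kappa$ is
$$
T_\kappa=\frac12\langle\Phi,\Phi\rangle+\frac\kappa2\langle\Psi,\Psi\rangle .
$$

Let $X_0$ consist of the first $r$ columns of $\mathbf I_n$. Locally $X=kX_0$
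with $k\in SO(n)$ depending analytically on $X$. If $\theta=dk\,k^{-1}$, then
$dX=\theta X$ and $\tr(P^TdX)=\langle\Phi,\theta\rangle$. Hence
\begin{equation}\label{omega}
2\omega=-d\tr(\Phi\theta).
\end{equation}

Let $\mathcal F$ be a finite set of analytic functions on a connected analytic
symplectic manifold of dimension $2m$. Their differentials have maximal rank
on an open dense subset, where the common level sets are analytic
submanifolds. The set $\mathcal F$ is {\it complete} if these submanifolds are
isotropic. A commutative set is complete exactly when it contains $m$
independent functions, which is Liouville integrability. If a complete set of
integrals spans a Lie algebra under the Poisson bracket, the system is
integrable in the non-commutative sense: the compact connected components of
regular level sets are isotropic tori with quasi-periodic motion \cite{MF2,N}.

By the {\it spectral invariants} of an $N\times N$ matrix $L(\lambda)$,
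rational in $\lambda$ with fixed poles, we mean the real and imaginary parts
of the coefficients in $\lambda$ of $\tr L(\lambda)^j$, $j=1,\dots,N$, after
clearing denominators. They determine the characteristic polynomial. An
element of a Lie algebra $\hh\subset u(N)$ is {\it regular} if its centralizer
in $\hh$ is commutative.

\section{Isospectral families}

\subsection{The Kirillov--Kostant form}

In this section $S$ is a connected real-analytic manifold and $d$ is the
differential along $S$. We call an analytic map $Z:S\to gl(N,\C)$
{\it isospectral} if all the matrices $Z(s)$ are diagonalizable and have the
same characteristic polynomial. Its spectral projectors are
\begin{equation}\label{proj}
\Pi_i=\prod_{j\ne i}\frac{Z-z_j\mathbf I_N}{z_i-z_j},
\end{equation}
where $z_i$ are the distinct eigenvalues. The 1-form $Y=\sum_i d\Pi_i\,\Pi_i$
satisfies $[Y,\Pi_i]=d\Pi_i$, and so $dZ=[Y,Z]$. Define a 2-form on $S$ by
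$$
\Omega[Z](u,v)=\tr\big(Z\,[Y(u),Y(v)]\big).
$$
Adding to $Y(u)$ or $Y(v)$ a matrix that commutes with $Z$ does not change
this expression. Thus any solution $Y$ of $dZ=[Y,Z]$ may be used.

\begin{lem}\label{rules}
Let $Z$ be isospectral.

1). $\Omega[cZ+c'\mathbf I_N]=c\,\Omega[Z]$ for constants $c,c'$. If $Z$ is
block diagonal, then $\Omega[Z]$ is the sum of the forms of its blocks.

2). For an analytic map $g:S\to GL(N,\C)$,
\begin{equation}\label{gauge}
\Omega[gZg^{-1}]=\Omega[Z]-d\tr(Zg^{-1}dg).
\end{equation}

3). If $Z$ is upper triangular, then $\Omega[Z]=0$.
\end{lem}

\noindent{\it Proof.} 1) follows from the definition.

2). Put $\sigma=g^{-1}dg$. For $gZg^{-1}$ we can use the 1-form
$g(Y+\sigma)g^{-1}$. Therefore the value of $\Omega[gZg^{-1}]-\Omega[Z]$ on
$(u,v)$ is
$$
-\tr\big(dZ(u)\sigma(v)\big)+\tr\big(dZ(v)\sigma(u)\big)
+\tr\big(Z[\sigma(u),\sigma(v)]\big).
$$
Since $d\sigma(u,v)=-[\sigma(u),\sigma(v)]$, this equals
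$-d\tr(Z\sigma)(u,v)$.

3). By \eqref{proj}, $Y$ is upper triangular. Then $Z[Y(u),Y(v)]$ is strictly
upper triangular and has zero trace. \hfill$\Box$

\subsection{Dependence on the spectral parameter}

Let $\Delta\subset\C$ be a disc centered at $0$. A {\it family} is an analytic
map $(t,s)\mapsto Z_t(s)$ on $\Delta\times S$ that is holomorphic in $t$.
A form on $S$ depending on $t$ is called holomorphic in $t$ if its value on
each fixed pair of tangent vectors is. The next lemma says that a collision of
eigenvalues does not produce a pole of $\Omega$.

\begin{lem}\label{nopole}
Let $Z_t$ be a family of matrices that is isospectral for each $t\neq0$. Then
$\Omega[Z_t]$ is holomorphic for small $t\ne0$ and extends holomorphically to
$t=0$. If all the matrices $Z_0(s)$ are diagonalizable, then $Z_0$ is
isospectral and the value of the extension at $t=0$ is $\Omega[Z_0]$.
\end{lem}

\noindent{\it Proof.} By continuity, the characteristic polynomial of $Z_t(s)$
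is independent of $s$ for $t=0$ as well. By Puiseux's theorem, after a
substitution $t=\tau^m$ its roots are holomorphic functions
$z_1(\tau),\dots,z_N(\tau)$ in a small disc. Shrinking the disc, we may assume
that any two of them either coincide identically or differ at all $\tau\ne0$.
Formula \eqref{proj} then shows that $\Omega[Z]$ is holomorphic for
$\tau\ne0$ and that its Laurent coefficients are analytic 2-forms on $S$.
Since $S$ is connected, it is enough to prove the assertions on some nonempty
open subset of $S$.

We claim that near some point $(0,s_0)$ there is a family of invertible
matrices $g(\tau,s)$ such that $T=g^{-1}Zg$ is upper triangular. The scalar
families on the product of a disc and a ball form an integral domain, and
$\det(Z-z_1\mathbf I_N)=0$ in this domain. Hence there is a column
$v(\tau,s)\not\equiv0$ with $Zv=z_1v$. After dividing $v$ by the largest
possible power of $\tau$, we have $v(0,s_1)\ne0$ for some $s_1$. Append
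constant columns to $v$ to get a matrix that is invertible near $(0,s_1)$. In
this basis the first column of $Z$ is $(z_1,0,\dots,0)^T$, and the lower right
block of size $N-1$ has the eigenvalues $z_2,\dots,z_N$. Repeating the argument
for this block, on a smaller disc and a smaller ball, proves the claim by
induction.

By Lemma \ref{rules}, for $s$ near $s_0$ and small $\tau\ne0$ we have
$$
\Omega[Z]=-d\tr(Tg^{-1}dg).
$$
The right-hand side is holomorphic at $\tau=0$. If $Z_0$ is diagonalizable,
Lemma \ref{rules} gives the same formula for $\tau=0$. \hfill$\Box$

\medskip

For a diagonalizable matrix $a$ we have $gl(N,\C)=\ker\ad_a\oplus\im\ad_a$.
Let $W^a$ denote the component of $W$ in $\ker\ad_a$, that is, the block
diagonal part of $W$ with respect to the eigenspaces of $a$. If $a$ and $W$
are skew-Hermitian, so is $W^a$.

\begin{lem}\label{pole}
Let $a$ be a constant diagonalizable matrix and $W_t$ a family. Suppose that
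$Z_t=t^{-1}a+W_t$ is isospectral for $t\ne0$ and that the matrices $W_0^a(s)$
are diagonalizable. Then $W_0^a$ is isospectral, and $\Omega[Z_t]$ extends
holomorphically to $t=0$ with the value $\Omega[W_0^a]$.
\end{lem}

\noindent{\it Proof.} The statement is local on $S$. The holomorphic map
$(\zeta,V)\mapsto e^\zeta(a+V)e^{-\zeta}$ from $\im\ad_a\times\ker\ad_a$ to
$gl(N,\C)$ has the invertible differential $(\zeta,V)\mapsto[\zeta,a]+V$ at
the origin. Applying its inverse to $a+tW_t$, we get families
$\zeta_t\in\im\ad_a$ and $V_t\in\ker\ad_a$ such that
$$
Z_t=g\,(t^{-1}a+V_t)\,g^{-1},\qquad g=\exp(t\zeta_t),\qquad V_0=W_0^a .
$$
Since $g^{-1}dg=t\,d\zeta_t+O(t^2)$ and $\tr(a\,d\zeta_t)=0$, the 1-form
$\tr\big((t^{-1}a+V_t)g^{-1}dg\big)$ is holomorphic in $t$ and vanishes at
$t=0$.

For small $t\ne0$ the blocks of $t^{-1}a+V_t$ on the eigenspaces of $a$ have
their spectra in disjoint discs independent of $s$. So each block is
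isospectral. As $a$ is scalar on each block, $V_t$ is isospectral and
$\Omega[t^{-1}a+V_t]=\Omega[V_t]$. By \eqref{gauge},
$\Omega[Z_t]=\Omega[V_t]+O(t)$. It remains to apply Lemma \ref{nopole} to
$V_t$. \hfill$\Box$

\begin{lem}\label{rational}
Let $L(\lambda)=\sum_i\varphi_i(\lambda)L_i$ be a finite sum, with rational
functions $\varphi_i$ and analytic maps $L_i:S\to gl(N,\C)$. Suppose that the
spectral invariants of $L$ are constant on $S$ and that $L(\lambda)$ is
skew-Hermitian for infinitely many $\lambda$. Then $L(\lambda)$ is isospectral
for all but finitely many $\lambda\in\C$, and $\Omega[L(\lambda)]$ extends
holomorphically to the complement in $\C$ of the poles of the $\varphi_i$.
\end{lem}

\noindent{\it Proof.} Let $m(\lambda,z)$ be the product of the distinct monic
irreducible factors, over $\C(\lambda)$, of the characteristic polynomial of
$L$. For $\lambda$ outside a finite set, the roots of $m(\lambda,\cdot)$ are
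simple and are the eigenvalues of $L(\lambda)$. Hence
$m(\lambda,L(\lambda))=0$ for infinitely many $\lambda$, and therefore
identically. Thus $L(\lambda)$ is diagonalizable outside the same finite set.
Now apply Lemma \ref{nopole} to $L(\lambda_0+t)$, where $\lambda_0$ is any
point that is not a pole. \hfill$\Box$

\subsection{The basic identity}

\begin{prop}\label{basic}
Let $a,b\in u(N)$ be constant, and let $k:S\to U(N)$ and $\xi:S\to u(N)$ be
analytic. Put
$$
x=kak^{-1},\qquad \theta=dk\,k^{-1},\qquad \eta=(k^{-1}\xi k)^a .
$$
If the spectral invariants of
\begin{equation}\label{L}
L(\lambda)=\lambda^{-1}x+\xi+\lambda b
\end{equation}
are constant on $S$, then $\eta$ and $\xi^b$ are isospectral and
\begin{equation}\label{identity}
d\tr(\xi\theta)=\Omega[\eta]-\Omega[\xi^b].
\end{equation}
\end{prop}

\noindent{\it Proof.} By Lemma \ref{rational},
$F(\lambda)=\Omega[L(\lambda)]$ is holomorphic on $\C\setminus\{0\}$. By
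Lemma \ref{pole} with $t=1/\lambda$, it is holomorphic at infinity and
$F(\infty)=\Omega[\xi^b]$. Formula \eqref{gauge} gives
$$
F(\lambda)+\lambda^{-1}d\tr(x\theta)
=\Omega[k^{-1}L(\lambda)k]-d\tr(\xi\theta)-\lambda\,d\tr(b\theta).
$$
Here $k^{-1}Lk=\lambda^{-1}a+k^{-1}\xi k+O(\lambda)$. By Lemma \ref{pole}, the
right-hand side is holomorphic at $\lambda=0$ with the value
$\Omega[\eta]-d\tr(\xi\theta)$. So the left-hand side is holomorphic on the
whole Riemann sphere, and hence constant. Equating its values at $0$ and
$\infty$ we get \eqref{identity}. \hfill$\Box$

\begin{cor}\label{shift}
Let $c\in u(N)$, let $Z:S\to u(N)$ be analytic, and suppose that the spectral
invariants of $Z+\lambda c$ are constant. Then $\Omega[Z]=\Omega[Z^c]$. If $Z$
takes values in a subalgebra $\hh\subset u(N)$ and $c$ is a regular element of
$\hh$, then $\Omega[Z]=0$.
\end{cor}

\noindent{\it Proof.} The first assertion is \eqref{identity} with $a=0$ and
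$k=\mathbf I_N$. For the second, write $\hh=\hh_c\oplus[c,\hh]$, where $\hh_c$
is the centralizer of $c$. Then $Z^c\in\hh_c$. The elements of $\hh_c$ are
simultaneously diagonalizable, so only finitely many of them have a given
spectrum. Hence the isospectral map $Z^c$ is constant. \hfill$\Box$

\medskip

The second assertion is a form of the known completeness of the argument shift
integrals for compact algebras (cf.\ \cite{MF1,Bo,PY}).

\section{Completeness on all coadjoint orbits}

Let $\g=\kk\oplus\pp\subset u(N)$ be a Lie algebra with an orthogonal
decomposition such that
$$
[\kk,\kk]\subset\kk,\qquad[\kk,\pp]\subset\pp,\qquad[\pp,\pp]\subset\kk,
$$
where $\kk$ is the Lie algebra of a compact connected group $K\subset U(N)$.
Every compact semisimple symmetric pair has this form in the adjoint
representation. For $b\in\pp$ let $\kk_b=\{y\in\kk\mid[y,b]=0\}$. Since
$\kk=\kk_b\oplus[b,\pp]$ is an orthogonal decomposition, for $\xi\in\kk$ the
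matrix $\xi^b$ is the orthogonal projection of $\xi$ to $\kk_b$.

In the semi-direct product $\kk\ltimes\pp$ the subspace $\pp$ is a commutative
ideal. The scalar product identifies $(\kk\ltimes\pp)^*$ with the space of
pairs $(\xi,x)\in\kk\times\pp$. The coadjoint orbit $\OO$ through $(\xi_0,a)$
consists of the points
\begin{equation}\label{orbit}
\xi=k\big(\xi_0+[w,a]\big)k^{-1},\qquad x=kak^{-1},\qquad k\in K,\quad w\in\pp .
\end{equation}
On the tangent vectors $([y_i,\xi]+[w_i,x],\,[y_i,x])$, where $y_i\in\kk$,
$w_i\in\pp$, $i=1,2$, its symplectic form $\omega_\OO$ takes the value
\begin{equation}\label{KK}
\langle\xi,[y_1,y_2]\rangle+\langle x,[y_1,w_2]+[w_1,y_2]\rangle .
\end{equation}
The overall sign of this form is irrelevant for what follows.

Fix $b\in\pp$ and a regular element $c$ of $\kk_b$, and consider three sets of
polynomials:
\begin{eqnarray*}
&&\mathcal A:\quad\mbox{the spectral invariants of }
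L(\lambda)=\lambda^{-1}x+\xi+\lambda b,\\
&&\mathcal B:\quad\mbox{the components of }\xi^b,\\
&&\mathcal C:\quad\mbox{the spectral invariants of }\xi^b+\lambda c .
\end{eqnarray*}
The constant term of $-\frac14\tr L(\lambda)^2$ is the Hamiltonian
\begin{equation}\label{H}
H=\frac12\langle\xi,\xi\rangle+\langle x,b\rangle .
\end{equation}

We use two classical involutivity theorems. The functions $p(L(\lambda))$,
where $p$ is an invariant polynomial of $\g$ and $\lambda\ne0$, commute on
$(\kk\ltimes\pp)^*$ \cite{R,Bo}. For a compact algebra $\hh$ and $c\in\hh$,
the functions $p(Z+\lambda c)$, where $p$ is an invariant polynomial of $\hh$,
commute on $\hh^*$ \cite{MF1}. In addition, $\mathcal A$ is invariant under
the stabilizer of $b$ in $K$, whose momentum mapping is $\xi^b$. Thus
$\{\mathcal A,\mathcal A\}=\{\mathcal A,\mathcal B\}=0$, and the set
$\mathcal A\cup\mathcal C$ is commutative.

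\begin{thm}\label{main}
Let $b$ be an arbitrary element of $\pp$ and $\OO$ an arbitrary coadjoint
orbit in $(\kk\ltimes\pp)^*$.

1). For every regular $c\in\kk_b$, the commutative set
$\mathcal A\cup\mathcal C$ is complete on $\OO$. Thus the Hamiltonian
\eqref{H} is Liouville integrable on $\OO$ by means of polynomials.

2). The set $\mathcal A\cup\mathcal B$ is complete on $\OO$. Its regular level
sets have dimension $\frac12\dim\OO-l$, where $2l$ is the maximal dimension of
the adjoint orbit of $\xi^b$ in $\kk_b$ for $(\xi,x)\in\OO$.
\end{thm}

\noindent{\it Proof.} The map $K\times\pp\to\OO$ given by \eqref{orbit} is a
submersion, so locally $k$ and $w$ can be taken to be analytic functions on
$\OO$. With $\theta=dk\,k^{-1}$ we have
$$
d\xi=[\theta,\xi]+[k\,dw\,k^{-1},x],\qquad dx=[\theta,x],
$$
$$
d\langle\xi,\theta\rangle(u,v)=\langle d\xi(u),\theta(v)\rangle
-\langle d\xi(v),\theta(u)\rangle+\langle\xi,[\theta(u),\theta(v)]\rangle .
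$$
Substituting the first line in the second and comparing with \eqref{KK}, we
obtain
\begin{equation}\label{omegaO}
\omega_\OO=-d\langle\xi,\theta\rangle=\frac12\,d\tr(\xi\theta).
\end{equation}
Moreover, $\eta=(k^{-1}\xi k)^a=\xi_0^a$ is constant. By Proposition
\ref{basic}, on every connected analytic submanifold $S\subset\OO$ where the
functions $\mathcal A$ are constant,
$$
2\,\omega_\OO|_S=-\Omega[\xi^b].
$$
The right-hand side vanishes if the functions $\mathcal B$ are constant on
$S$. By Corollary \ref{shift} it also vanishes if the functions $\mathcal C$
are constant on $S$. This proves both completeness statements.

At a generic point of $\OO$, let $E$ be the span of the Hamiltonian vectors of
$\mathcal A\cup\mathcal B$. Its skew-orthogonal complement $E^\omega$ is the
tangent space of the level set. It is isotropic, so it lies in $E$ and is the
kernel of $\omega_\OO|_E$. Since $\mathcal A$ commutes with
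$\mathcal A\cup\mathcal B$, the rank of $\omega_\OO|_E$ is the rank of the
form $\langle\xi^b,[\cdot,\cdot]\rangle$ on $\kk_b$, which is $2l$. Thus
$\dim E-\dim E^\omega=2l$ and $\dim E+\dim E^\omega=\dim\OO$. \hfill$\Box$

\section{$V(n,r)$-pendulum}

Take $\g=so(n+r)$, $\kk=so(n)\oplus so(r)$, and let $\pp$ be the space of
matrices
$$
\hat W=\begin{pmatrix}0&W\\-W^T&0\end{pmatrix},\qquad W\in M_{n,r}(\R).
$$
As in \cite{FJ}, we map $T^*V(n,r)$ to $(\kk\ltimes\pp)^*$ by
\begin{equation}\label{Theta}
\xi=[\hat P,\hat X]=\diag(-\Phi,\Psi),\qquad x=\hat X .
\end{equation}
This is a symplectomorphism onto the orbit through $(0,\hat X_0)$. Indeed,
every $n\times r$ matrix has the form $P+X\Sigma$, where $P$ satisfies
\eqref{constr} and $\Sigma$ is symmetric, and the second term does not
contribute to \eqref{Theta}. So the image is the whole orbit. The inverse is
given by $P=\Phi X-\frac12X\Psi$. Finally,
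$-\langle\xi,\theta\rangle=\langle\hat P,[\theta,\hat X]\rangle=\tr(P^TdX)$,
so that \eqref{omegaO} is the canonical form.

For $b=\hat\Gamma$, the function \eqref{H} is the pendulum Hamiltonian
$T_1+\tr(X^T\Gamma)$, and \eqref{L} is, up to the factor $\lambda$, the Lax
matrix of \cite{FJ}:
\begin{equation}\label{Lpend}
L(\lambda)=\begin{pmatrix}-\Phi&\lambda^{-1}X+\lambda\Gamma\\
-\lambda^{-1}X^T-\lambda\Gamma^T&\Psi\end{pmatrix}.
\end{equation}
The set $\mathcal B$ consists of the Noether integrals. For an integer
$m\ge0$ put
$$
\ell(m)=q(m-q-1),\qquad q=\min\{r,[m/2]\}.
$$

\begin{thm}\label{kappa1}
Let $\kappa=1$, $1\le r<n$, and let $\Gamma$ be any real $n\times r$ matrix.

1). The $V(n,r)$-pendulum is Liouville integrable by means of the polynomials
$\mathcal A\cup\mathcal C$.

2). The spectral invariants of \eqref{Lpend} and the Noether integrals form a
complete set. If $\Gamma$ has rank $\rho$ and its distinct nonzero singular
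values have multiplicities $m_1,\dots,m_p$, then the regular invariant
isotropic tori have dimension
\begin{equation}\label{delta}
\delta=nr-\frac{r(r+1)}2-\ell(n-\rho)-\ell(r-\rho)-\sum_{i=1}^p\ell(m_i).
\end{equation}
\end{thm}

\noindent{\it Proof.} The energy levels are compact, so by Theorem \ref{main}
we only have to find $l$. The action of $O(n)\times O(r)$ preserves $T_1$.
Hence we may assume that $\Gamma$ has a positive diagonal $\rho\times\rho$
upper left block $\Gamma_0$, with equal entries grouped together, and zeros
elsewhere.

A pair $(y,z)\in so(n)\oplus so(r)$ lies in $\kk_b$ when $y\Gamma=\Gamma z$.
This forces $y$ and $z$ to be block diagonal, with upper left blocks satisfying
$y_0\Gamma_0=\Gamma_0z_0$. By transposition $\Gamma_0y_0=z_0\Gamma_0$. So
$y_0$ commutes with $\Gamma_0^2$, hence with $\Gamma_0$, and $z_0=y_0$.
Therefore
$$
\kk_b=so(m_1)\oplus\dots\oplus so(m_p)\oplus so(r-\rho)\oplus so(n-\rho).
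$$
The components of $\xi^b$ are the corresponding diagonal blocks: half the
difference of the blocks of $\Psi$ and $\Phi$ for $so(m_i)$, the block of
$\Psi$ for $so(r-\rho)$, and the block of $-\Phi$ for $so(n-\rho)$. By
analyticity, each component has an orbit of maximal dimension on an open dense
set. So the summands can be treated separately.

Among the matrices of rank at most $2r$ in $so(m)$, those with the stabilizer
$so(2)^q\oplus so(m-2q)$ are dense. Hence the maximal dimension of their
orbits is $2\ell(m)$. Every component of $\xi^b$ has rank at most $2r$, and we
show that it takes all such values.

Let $X=X_0Q$ and $P=\frac12X\psi$, where $Q\in O(r)$ and $\psi\in so(r)$
satisfy $Q\psi Q^T=-\psi$. Such a $Q$ exists for every $\psi$. Then
$\Psi=\psi$ and $\Phi=\diag(-\psi,0)$, which settles the summands $so(m_i)$ and
$so(r-\rho)$. Further, every matrix in $so(n)$ of rank at most $2r$ can be
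written as $WX^T-XW^T$ with $X\in V(n,r)$. Writing $W=P+X\Sigma$ as above, we
see that it is a value of $\Phi$. This settles the last summand. \hfill$\Box$

\medskip

For example, if $n\ge3r$ and $\Gamma$ has $r$ distinct nonzero singular
values, then $\delta=r(3r+1)/2$ does not depend on $n$. For $r=1$ these are
the two-dimensional tori of the spherical pendulum.

\section{The normal metric and the $V(n,2)$-pendulum}

Let $\alpha\in\R^n$, $\beta\in\R^r$, $\Xi\in so(n)$, $\Lambda\in so(r)$, and
let $A$ and $M$ be real symmetric matrices of sizes $n$ and $r$. We consider
three potentials of the form $\langle x,b\rangle$:
$$
\begin{array}{lll}
U_1=\alpha^TX\beta,& x=\widehat{X\beta},& b=\hat\alpha,\\[2pt]
U_2=\langle X\Lambda X^T,\Xi\rangle,& x=X\Lambda X^T,& b=\Xi,\\[2pt]
U_3=\frac12\tr(MX^TAX),\quad& x=\sqrt{-1}\,XMX^T,\quad& b=\sqrt{-1}\,A .
\end{array}
$$
In the first line $x,b\in so(n+1)$, and $so(n)$ is embedded as the upper left
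block. The potential $U_1$ is \eqref{pend} with $\Gamma=\alpha\beta^T$. For
$r=2$ and $\Lambda_{12}=-1$, $U_2$ is the potential
$-\langle e_1\wedge e_2,\Xi\rangle$ of the $V(n,2)$-pendulum of \cite{FJ}. For
$M=\mathbf I_r$, $U_3$ is the Neumann potential, whose integrability for $A$
with a simple spectrum was proved in \cite{FJ2}.

In each case $x=kak^{-1}$, where $X=kX_0$ and $a$ is the value of $x$ at
$X_0$. The stabilizer of $a$ is in general larger than $SO(n-r)$, so the Lax
and Noether integrals have to be supplemented.

The substitution $(X,P)\mapsto(XQ,PQ)$, $Q\in O(r)$, preserves $\Phi$ and
$T_\kappa$. We may therefore assume that $\Lambda$ (or $M$) consists of an
invertible upper left $q\times q$ block and zeros, $0\le q\le r$. For $U_1$ we
may assume that $\beta=(1,0,\dots,0)^T$, and we put $q=1$. Then the stabilizer
of $a$ in $so(n)$ is $\hh\oplus so(n-q)$, with a subalgebra
$\hh\subset so(q)$. Write the orthogonal projection of $-k^{-1}\Phi k$ to this
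stabilizer as
$$
\eta=-(k^{-1}\Phi k)^a=\eta'\oplus\eta'',\qquad \eta'\in\hh,\quad\eta''\in so(n-q).
$$
Likewise, $\Phi^b$ is the projection of $\Phi$ to the stabilizer $so(n)_b$.
Choose regular elements $c\in so(n)_b$ and $c'\in\hh$, and let
$$
D=\sqrt{-1}\,\diag(1,2,\dots,r-q,\underbrace{0,\dots,0}_{n-r}).
$$

\begin{thm}\label{kappa0}
1). For each of the potentials $U_1,U_2,U_3$, with arbitrary values of the
parameters, the Hamiltonian $T_0+U_i$ is Liouville integrable on $T^*V(n,r)$.
A complete commutative set of polynomial integrals is formed by the spectral
invariants of the matrices
\begin{equation}\label{four}
\lambda^{-1}x-\Phi+\lambda b,\qquad \Phi^b+\lambda c,\qquad
\eta'+\lambda c',\qquad \eta''+\lambda D .
\end{equation}

2). The $V(n,2)$-pendulum with any $\Xi\in so(n)$, and the Neumann system on
$V(n,r)$ with any symmetric $A$, are Liouville integrable for all $\kappa$.
\end{thm}

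\noindent{\it Proof.} 1). First we check that the invariants are polynomials
in $(X,P)$ that do not depend on the choice of $k$. This is clear for the
first two matrices. The matrix $\eta'$ is the projection of $-\Psi$ to $\hh$.
With $\Pi=\mathbf I_n-\sum_{i\le q}e_ie_i^T$ we have
$$
\tr(\eta''+\lambda D)^j=
\tr\Big(-\Pi\Phi\Pi+\sqrt{-1}\,\lambda\sum_{i=q+1}^r(i-q)e_ie_i^T\Big)^j .
$$

Next we prove commutativity. The map $x(X)$ is $SO(n)$-equivariant and its
components commute. So, up to a constant factor in the bracket, $(-\Phi,x)$ is
a Poisson map to $(so(n)\ltimes\pp)^*$ for the symmetric pairs with
$\g=so(n+1)$, $so(n)\oplus so(n)$ and $u(n)$, respectively. In the second case
the first matrix in \eqref{four} is the component of \eqref{L} in the first
summand of $\g$. By the theorems quoted in Section 4, the invariants of the
first two matrices in \eqref{four} commute. Their span contains $T_0+U_i$.

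The space $T^*V(n,r)$ is the reduction of $T^*SO(n)=\{(k,\Phi)\}$ by the right
$SO(n-r)$-action at the zero momentum, and all our functions come from
$SO(n-r)$-invariant functions on $T^*SO(n)$. We may thus compute their
brackets there. Up to sign, $\eta$ is the momentum mapping of the right action
of the stabilizer of $a$. This action preserves $\Phi$ and $x$, so functions
of $\eta$ commute with functions of $(\Phi,x)$. Functions of $\eta'$ commute
with functions of $\eta''$. The invariants of $\eta'+\lambda c'$ commute on
$\hh^*$. Those of $\eta''+\lambda D$ are the Manakov integrals, which commute
on $so(n-q)^*$ \cite{Ma,MF1}.

Finally, let $S$ be a small connected analytic submanifold on which all the
invariants are constant. From \eqref{omega} and Proposition \ref{basic} with
$\xi=-\Phi$,
$$
2\,\omega|_S=\Omega[\eta']+\Omega[\eta'']+\Omega[\Phi^b].
$$
By Corollary \ref{shift}, the first and the third terms vanish and
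$\Omega[\eta'']=\Omega[(\eta'')^D]$. The matrix $(\eta'')^D$ consists of
diagonal entries of $\eta''$ and of its lower right block of size $n-r$. The
former vanish by skew-symmetry. The latter vanishes because $v^T\Phi v'=0$ for
all $v,v'$ orthogonal to $e_1,\dots,e_r$. Hence $S$ is isotropic.

2). In both cases $q=r$, $\hh=so(r)$ and $\eta'=-\Psi$. So
$T_\kappa-T_0=-\frac\kappa4\tr(\eta')^2$ lies in the span of the commuting set.
\hfill$\Box$

\begin{remark}{\rm
Some restriction on $\kappa$ in Theorems \ref{kappa1} and \ref{kappa0} is to
be expected. On $V(3,2)\cong SO(3)$, a nonzero potential $U_1$ describes a
heavy top with the moments of inertia $(1,1,1/(1+\kappa))$ and the center of
mass in the equatorial plane. By Ziglin's theorem \cite{Zi}, its Euler--Poisson
equations have an additional meromorphic integral only for $\kappa=0$
(Lagrange) and $\kappa=1$ (Kowalevski).}
\end{remark}

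\section{The fourth degree potential with the Neumann term}

\subsection{The Lax representation}

Let $B$ be a real symmetric $n\times n$ matrix and let $\nu\ne0$ and
$\varepsilon$ be real numbers. The Hamiltonian
\begin{equation}\label{H4}
H=T_\kappa+\frac\nu2\Big(\tr(X^TB^2X)-\tr\big((X^TBX)^2\big)\Big)
+\frac\varepsilon2\tr(X^TBX)
\end{equation}
is $SO(r)$-invariant. We consider its reduction to the cotangent bundle of the
oriented Grassmannian, $T^*G^+(n,r)=\Psi^{-1}(0)/SO(r)$. For $r=1$ this is a
separable system of Wojciechowski \cite{Wo}. For $\varepsilon=0$ its
integrability was derived in \cite{FJ} from the work of Saksida \cite{S}.

Put $J=\mathbf I_n-2XX^T$ and $C=JBJ$. Then $J^2=\mathbf I_n$, and on
$\Psi^{-1}(0)$ we have $J\Phi J=-\Phi$ and
$$
H=-\frac14\tr\Phi^2-\frac\nu8\tr(CB)-\frac\varepsilon4\tr(JB)+\mathrm{const}.
$$
We add to the Lax matrix of \cite{FJ} a term with two new poles:
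\begin{equation}\label{L4}
L(\lambda)=\frac\nu\lambda\,C+2\Phi+\lambda B+h(\lambda)J,\qquad
h(\lambda)=\frac{2\varepsilon\lambda}{\lambda^2+\nu}.
\end{equation}
Since $(\lambda+\nu/\lambda)h(\lambda)=2\varepsilon$, the sum
$\tr L(\lambda)^2+16H$ depends on $\lambda$ only. Also
$h(-\nu/\lambda)=-h(\lambda)$, and
\begin{equation}\label{sym}
L(-\lambda)=-L(\lambda)^T,\qquad L(-\nu/\lambda)=-JL(\lambda)J .
\end{equation}

\begin{lem}\label{lax4}
Fix a real $\lambda$ with $\lambda(\lambda^2+\nu)\ne0$, and let
$f=\frac1{2j}\tr L(\lambda)^j$, $Y=L(\lambda)^{j-1}$. Along the Hamiltonian
flow of $f$ on $T^*G^+(n,r)$,
\begin{equation}\label{laxeq}
\frac d{dt}L(\mu)=\big[R(\lambda,Y)-R(-\nu/\lambda,JYJ),\,L(\mu)\big],
\end{equation}
where
$$
R(\lambda,Y)=\frac{\lambda Y}{\mu-\lambda}+\frac{\lambda Y^T}{\mu+\lambda}.
$$
In particular, the spectral invariants of \eqref{L4} commute.
\end{lem}

\noindent{\it Proof.} For a constant $y\in so(n)$, the function $\tr(y\Phi)$
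generates the flow $\dot J=-2[y,J]$, $\dot\Phi=-2[y,\Phi]$. For a constant
symmetric $w$, the function $\frac12\tr(wJ)$ generates $\dot J=0$,
$\dot\Phi=-[w,J]$. Let $Y_+$ and $Y_-$ be the symmetric and skew-symmetric
parts of $Y$. Then
$$
df=\tr(Y_-d\Phi)+\frac12\tr(w\,dJ),\qquad
w=\frac\nu\lambda(BJY_++Y_+JB)+h(\lambda)Y_+ .
$$
So the flow of $f$ is $\dot J=-2[Y_-,J]$, $\dot\Phi=-2[Y_-,\Phi]-[w,J]$. We
have
$$
[BJY_++Y_+JB,J]=[Y_+,C]-[JY_+J,B],
$$
while the skew-symmetric part of $[Y,L(\lambda)]=0$ reads
$$
2[Y_-,\Phi]+\Big[Y_+,\frac\nu\lambda C+\lambda B+h(\lambda)J\Big]=0 .
$$
It follows that $\dot\Phi=[\lambda Y_++\frac\nu\lambda JY_+J,B]$. Using
$\dot C=[\dot JJ,C]$ we get
\begin{equation}\label{dotL}
\frac d{dt}L(\mu)=2\Big[\lambda Y_++\frac\nu\lambda JY_+J,B\Big]
-\frac{2\nu}\mu[Y_--JY_-J,C]-2h(\mu)[Y_-,J].
\end{equation}

On the other hand, for any $Y$ that commutes with $L(\lambda)$,
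$$
\frac{\lambda\,[Y,L(\mu)]}{\mu-\lambda}
=\frac{\lambda\,[Y,L(\mu)-L(\lambda)]}{\mu-\lambda}
=\Big[Y,\ \lambda B-\frac\nu\mu C
+h(\lambda)\frac{\nu-\lambda\mu}{\mu^2+\nu}J\Big].
$$
By \eqref{sym}, this also applies to the pair $(-\lambda,-Y^T)$. The sum of
the two identities is
$$
[R(\lambda,Y),L(\mu)]=2\lambda[Y_+,B]-\frac{2\nu}\mu[Y_-,C]
+\frac{2h(\lambda)}{\mu^2+\nu}\,[\nu Y_+-\lambda\mu Y_-,J].
$$
Again by \eqref{sym}, we may replace here $(\lambda,Y)$ by
$(-\nu/\lambda,JYJ)$. Subtracting the result, and using
$[JY_\pm J,J]=-[Y_\pm,J]$ and $(\lambda+\nu/\lambda)h(\lambda)=2\varepsilon$,
we obtain the right-hand side of \eqref{dotL}. \hfill$\Box$

\subsection{Integrability on the Grassmannian}

The invariants of \eqref{L4} are preserved by the stabilizer of $B$ in
$SO(n)$. So they commute with its momentum mapping $\Phi^B\in so(n)_B$. Fix a
regular element $c\in so(n)_B$.

\begin{thm}\label{quartic}
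For every symmetric $B$ and all $\nu\ne0$ and $\varepsilon$, the reduction of
\eqref{H4} to $T^*G^+(n,r)$ is Liouville integrable. The spectral invariants
of \eqref{L4} and of $\Phi^B+\lambda c$ form a complete commutative set. If
$B$ has a simple spectrum, the invariants of \eqref{L4} alone are complete.
\end{thm}

\noindent{\it Proof.} Commutativity follows from Lemma \ref{lax4} and
\cite{MF1}. Let $S$ be a small connected analytic submanifold on which all the
invariants are constant. We lift it to $\Psi^{-1}(0)$ and choose $k$ as in
\eqref{omega}, so that $dJ=[\theta,J]$. The matrix \eqref{L4} is
skew-Hermitian for imaginary $\lambda$. By Lemma \ref{rational},
$F(\lambda)=\Omega[L(\lambda)]$ is holomorphic away from $0$, $\infty$ and the
two points $\lambda_0=\pm\sqrt{-\nu}$.

The family $tL(\lambda_0+t)$ equals $\varepsilon J$ at $t=0$. Since $J$ is
symmetric and $\theta$ is skew-symmetric,
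$\Omega[J](u,v)=\tr(J[\theta(u),\theta(v)])=0$. By Lemma \ref{nopole},
$tF(\lambda_0+t)$ is holomorphic and vanishes at $t=0$. Thus $F$ is
holomorphic at $\lambda_0$. By Lemma \ref{pole}, it is also holomorphic at
infinity, with $F(\infty)=2\Omega[\Phi^B]$.

Near $\lambda=0$ we apply \eqref{gauge} with $g=J$:
$$
F(\lambda)=\Omega[JL(\lambda)J]-d\tr\big(L(\lambda)\,dJ\,J\big),\qquad
JL(\lambda)J=\frac\nu\lambda B-2\Phi+O(\lambda).
$$
The form $dJ\,J=\theta-J\theta J$ is skew-symmetric and $J\Phi J=-\Phi$, so
$\tr(L\,dJ\,J)=4\tr(\Phi\theta)$. By \eqref{omega} and Lemma \ref{pole}, $F$
is holomorphic at $0$ and
$$
F(0)=-2\Omega[\Phi^B]+8\,\omega|_S .
$$
Therefore $F$ is constant and $2\,\omega|_S=\Omega[\Phi^B]$. This vanishes by
Corollary \ref{shift}. If $B$ has a simple spectrum, then $so(n)_B=0$ and
$\Phi^B=0$. \hfill$\Box$

\begin{remark}{\rm
The relation $J\Phi J=-\Phi$ fails for $\Psi\ne0$. As in \cite{FJ}, we make no
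claim about the integrability of \eqref{H4} on the whole of $T^*V(n,r)$.}
\end{remark}

\end{document}
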